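# A short proof of the existence of Stark–Wannier resonances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be a real analytic periodic potential whose $N$-th spectral gap is open. Sacchetti's theorem states that $-d^2/dx^2+V(x)+Fx$ has $N$ ladders of resonances for all small $F>0$. We give a short proof that uses only Sturm–Liouville theory, one Volterra equation and the maximum principle. It also shows that these resonances lie within $e^{-c/F}$ of the real axis, whether or not the number of open gaps is finite.

## 1. Introduction

Let $V$ be real on $\mathbb R$, periodic with period $a$, and holomorphic in a neighbourhood of the strip $|\operatorname{Im}x|\le R$, where $R>0$. For $F>0$ put
$$H_F=-\frac{d^2}{dx^2}+V(x)+Fx\qquad\text{on }L^2(\mathbb R).$$
For $\operatorname{Im}z>0$ let $G(x,y;z)$ be the kernel of $(H_F-z)^{-1}$. A *resonance* is a pole of the continuation of $z\mapsto G(\cdot,\cdot\,;z)$ to the lower half-plane. Its *multiplicity* is the order of the pole. A *ladder* is a set of the form $z_0+Fa\mathbb Z$.

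**Theorem.** *Let $N\ge1$, and suppose that the $N$-th gap of $-d^2/dx^2+V$ is open. There are $F_N,c>0$ such that the following holds for $0<F<F_N$.*

*(a) The kernel $G$ continues meromorphically to $\operatorname{Im}z>-FR$. All its poles lie in $\operatorname{Im}z<0$. The poles and their orders are invariant under $z\mapsto z\pm Fa$.*

*(b) The strip $-e^{-c/F}\le\operatorname{Im}z<0$ contains at least $N$ ladders of resonances, counted with multiplicity.*

### Previous results

Herbst and Howland [HH] constructed the continuation by complex translation. Existence of resonances was proved for large fields and trigonometric polynomials by Agler and Froese [AF]. In the semiclassical regime it was proved by Combes and Hislop [CH] and by Bentosela and Grecchi [BeG].

For small fields and potentials with finitely many open gaps, existence was proved by Grecchi, Maioli and Sacchetti [GMS]. In that setting the exponentially small widths were studied by Avron [Av], Buslaev and Dmitrieva [BD], Grecchi and Sacchetti [GS], and Buslaev and Grigis [BuG]. See also the account in [FK].

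For an arbitrary analytic periodic potential, the existence of $N$ ladders is Theorem 1 of Sacchetti [S]. I know of no other proof in this generality. That proof uses:

- high-energy asymptotics of the multisheeted Bloch functions;
- an extended crystal momentum representation and its analytic distortion;
- bounds on the coupling between infinitely many bands;
- a stationary phase estimate that makes a perturbation series converge;
- the known absolute continuity of the spectrum of $H_F$.

### What is new

The proof below uses none of these ingredients. Floquet theory enters at a single energy in the $N$-th gap, and no other gap is examined. No earlier result on resonances is used.

The theorem contains Theorem 1 of [S], whose proof continues the resolvent to $\operatorname{Im}z>-F\tau/2$ with $\tau<R$. It also improves the bound $\operatorname{Im}z=O(F^2)$ of [S] to an exponentially small one, as expected in [S, Remark 2].

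Ladders are counted with multiplicity in [S] too, through the rank of a Riesz projection. For $N>1$, neither count shows that the poles are simple. The words "at least" cannot be replaced by "exactly", because the theorem also applies to any higher open gap.

### Idea of the proof

Resonances are the zeros of a Wronskian $w(z)$. The tilted gap is a barrier of length of order $1/F$, and it traps $N$ states per period $Fa$ of the energy. Each trapped state forces $\arg w$ to turn by $\pi$ on an exponentially small set of real energies. Gronwall's inequality gives $|w(z)/w(E)|\le e^{CF^{-7}}$ for real $E$ and nearby complex $z$. Under such a bound, the argument can turn that fast only by passing close to zeros.

The Wronskian description of the resonances is that of [BD]; see also [FK]. The principle that accurate quasimodes and a crude a priori bound produce resonances is that of Tang and Zworski [TZ] and Stefanov [St], following work of Stefanov and Vodev. Here it reduces to a winding count.

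## 2. Conventions and textbook facts

After subtracting a real constant from $V$, we may assume that **$0$ lies in the open $N$-th gap**. We make no assumption on the mean of $V$. Throughout, $F$ is sufficiently small. Constants $C$ and those in $O(\cdot)$ depend only on $V,a,R,N$. Put
$$q(x)=V(x)+Fx,\qquad L=F^{-4},\qquad k=\sqrt{FL}=F^{-3/2},$$
$$\Omega=\{z:\ |\operatorname{Re}z|<1,\ |\operatorname{Im}z|<FR\}.$$
We study the equation
$$-\psi''+q\psi=z\psi.\tag{1}$$
Its solutions are holomorphic in $x$ on $|\operatorname{Im}x|\le R$. A prime denotes the derivative in $x$, a dot denotes the derivative in the energy, and $\vec\psi=(\psi,\psi')$. We use three standard facts.

**(W) Weyl theory** [Te, Ch. 9]. Since $q\ge-C(1+|x|)$, equation (1) is in the limit point case at $\pm\infty$. So at each end it has at most one $L^2$ solution, up to scalars. The operator $H_F$ is self-adjoint, and so are its half-line versions with a real boundary condition. Those on right half-lines have simple discrete spectrum, because $q\to+\infty$ at $+\infty$.

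**(F) Floquet theory** [Ea]. The transfer matrix of $\varphi''=V\varphi$ over one period has real eigenvalues $\lambda^{\pm1}$ with $|\lambda|>1$. Fix a real solution $\varphi\not\equiv0$ with $\varphi(x+a)=\lambda\varphi(x)$. It has exactly $N$ zeros in $[0,a)$. Indeed, this holds for the eigenfunctions at both edges of the $N$-th gap [Ea, Thm. 3.1.2], and Sturm comparison over many periods gives it for $\varphi$.

**(G) Gronwall's inequality.** If $\psi''=Q\psi$ and $|Q|\le B$ on a segment of length $\ell$, then $|\vec\psi|$ varies along the segment by at most a factor $e^{(1+B)\ell}$. Also $\sup|\vec\psi|\le C_{B,\ell}\|\psi\|_{L^2}$ on that segment.

## 3. The Wronskian

The first lemma is the classical Liouville–Green construction [Ol, Ch. 6]. It is the only place in the proof where analyticity of $V$ is needed.

**Lemma 1.** *For $z\in\Omega$, equation (1) has a solution $f(x,z)$, holomorphic in $z$, with*
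$$f(-L,z)=1,\qquad f'(-L,z)=-ik\,(1+O(F^{1/2})).$$
*If $0\le\tau\le R$ and $\operatorname{Im}z>-F\tau$, then $f(\cdot-i\tau,z)$ is square integrable at $-\infty$.*

*Proof.* On the half-strip $S=\{x=-s-i\tau:\ s\ge L,\ 0\le\tau\le R\}$ we have $z-q(x)=Fs+O(1)$ and $Fs\ge F^{-3}$. Using principal branches, define
$$p=\sqrt{z-q},\qquad \xi(x)=\int_x^{-L}p(t)\,dt,\qquad u=p^{-1/2}e^{i\xi},$$
$$\omega=p^{-1/2}(p^{-1/2})''=\frac{V''}{4p^3}+\frac{5(F+V')^2}{16p^5}.$$
Then
$$p=\sqrt{Fs}+\frac{z+iF\tau-V(x)}{2\sqrt{Fs}}+O\big((Fs)^{-3/2}\big),\qquad \omega=O\big((Fs)^{-3/2}\big).\tag{2}$$
By the choice of $L$, we have $\int_L^\infty(Fs)^{-3/2}ds=2F^{1/2}$.

By Cauchy's theorem, $V$ has the same real mean on every horizontal line. Hence $s\mapsto\operatorname{Im}V(-s-i\tau)$ has a primitive that is bounded uniformly in $\tau$. Integrate $\partial_s\xi=p$ using (2), and integrate the term containing $\operatorname{Im}V$ by parts. For $L\le s_1\le s_2$ this gives
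$$\operatorname{Im}\xi(-s_2-i\tau)-\operatorname{Im}\xi(-s_1-i\tau)=(\operatorname{Im}z+F\tau)\frac{\sqrt{s_2}-\sqrt{s_1}}{\sqrt F}+O(1).\tag{3}$$
Also $\partial_\tau\operatorname{Im}\xi=\operatorname{Re}p>0$.

Let $\Gamma_x$ be the path that goes from $x$ straight down to the lower edge of $S$, and then left to infinity. Since $\operatorname{Im}z+FR>0$, the last two facts give
$$\big|e^{2i(\xi(t)-\xi(x))}\big|\le C\qquad(t\in\Gamma_x).$$
By (2), we also have $\int_{\Gamma_x}|\omega|\,|dt|=O(F^{1/2})$. So the integral operator in
$$h(x)=1+\frac i2\int_{\Gamma_x}\big(1-e^{2i(\xi(t)-\xi(x))}\big)\,\omega(t)h(t)\,dt$$
has norm $O(F^{1/2})$ on the space of bounded continuous functions on $S$ that are holomorphic in its interior. It preserves this space because, by Cauchy's theorem, $\int_{\Gamma_x}$ and $\int_x^{-L-iR}$ of a holomorphic function differ by a constant.

The Neumann series gives a solution $h=1+O(F^{1/2})$, holomorphic in $z$. Differentiating the equation gives
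$$h'(x)=p(x)\int_{\Gamma_x}e^{2i(\xi(t)-\xi(x))}\omega(t)h(t)\,dt=O(F^{1/2})\,p(x).$$
Hence $(u^2h')'=-e^{2i\xi}\omega h$. Direct calculation gives $u(u''+p^2u)=e^{2i\xi}\omega$. Therefore
$$u\big((uh)''+p^2uh\big)=(u^2h')'+u(u''+p^2u)h=0,$$
and $uh$ solves (1).

At $x=-L$ we have $p=k(1+O(F^3))$ and $p'/p=O(F^3)$, so
$$\frac{(uh)'}{uh}=-ip-\frac{p'}{2p}+\frac{h'}h=-ik\,(1+O(F^{1/2})).$$
Let $f$ be $uh/(uh)(-L)$, extended as a solution of (1). Square integrability follows from (3). ∎

Next we construct the solution that decays on the right. Put $X=(2+\sup_{\mathbb R}|V|)/F$. Then $q\ge2$ on $[X,\infty)$ and $|q|\le C$ on $[X,X+1]$. The Dirichlet operator $D=-d^2/dx^2+q$ on $(X,\infty)$ satisfies $D\ge2$, so $\|(D-z)^{-1}\|\le1$ on $\Omega$.

Let $\rho$ be the translate by $X$ of a fixed real smooth function that is supported in $[-1,1]$ and equals $1$ at $0$. Then
$$g(\cdot,z)=\rho-(D-z)^{-1}\big(-\rho''+(q-z)\rho\big)$$
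solves (1) on $(X,\infty)$, with $g(X,z)=1$ and $\|g\|_{L^2(X,\infty)}\le C$. It is holomorphic in $z\in\Omega$ and real for real $z$. Extend it to $\mathbb R$ as a solution of (1).

By (G), $1\le|\vec g(X,z)|\le C$. The interval $[-L,X]$ has length $O(F^{-4})$, and $|q-z|=O(F^{-3})$ on it. So (G) gives
$$e^{-CF^{-7}}\le|\vec g(-L,z)|\le e^{CF^{-7}}.\tag{4}$$

Let $w(z)=fg'-f'g$, which is holomorphic on $\Omega$. We evaluate it at $x=-L$ using Lemma 1. For real $E\in(-1,1)$ the function $g$ is real, so $|kg|\le|g'+ikg|$. Hence
$$w(E)=\big(g'(-L,E)+ik\,g(-L,E)\big)\,(1+O(F^{1/2}))\ne0.\tag{5}$$
From Lemma 1, (4) and (5) we obtain
$$|w(z)|\le e^{K}|w(E)|\quad\text{for }z\in\Omega,\ E\in(-1,1),\qquad K=CF^{-7}.\tag{6}$$

**Proof of part (a).** Let $z\in\Omega$ with $\operatorname{Im}z>0$. Then $f$ is $L^2$ at $-\infty$ and $g$ is $L^2$ at $+\infty$. Since $H_F$ is self-adjoint, $w(z)\neq0$, and
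$$G(x,y;z)=-\frac{f(\min(x,y),z)\,g(\max(x,y),z)}{w(z)}.$$
This formula continues $G$ to $\Omega$. Neither $f(\cdot,z)$ nor $g(\cdot,z)$ vanishes on an interval. So **the poles in $\Omega$ are exactly the zeros of $w$, with the same orders**. By (5), none of them is real.

Translation by $a$ gives $G(x+a,y+a;z+Fa)=G(x,y;z)$ for $\operatorname{Im}z>0$. The translates of $\Omega$ by $Fa\mathbb Z$ cover the strip $|\operatorname{Im}z|<FR$. The identity therefore continues $G$ to the whole strip, and it shows that the poles and their orders are periodic. ∎

## 4. States trapped behind the gap

We work with $N$ consecutive periods of the energy instead of one. This will make it harmless that a ladder can be counted at both ends of the energy window.

**Lemma 2.** *There is $c>0$, independent of $F$, with the following property. There are energies $E_1,\dots,E_{N^2}\in[0,NFa]$ and an orthonormal family $\psi_1,\dots,\psi_{N^2}$ in $L^2(0,\infty)$ such that $\psi_j$ solves (1) with $z=E_j$ and*
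$$|\vec\psi_j(x)|\le Ce^{-3c/F}\qquad(0\le x\le1).$$

*Proof. Existence.* For $E\in(-1,1)$ we have $g(\cdot,E)>0$ on $[X,\infty)$. Indeed, a zero there would make $E$ a Dirichlet eigenvalue on a half-line where $q\ge2$. Let $\theta(x,E)=\arg(g'+ig)$ be the continuous Prüfer angle that lies in $(0,\pi)$ for $x\ge X$.

The functions $g(x,NFa)$ and $g(x-Na,0)$ solve the same equation. Both are positive and square integrable near $+\infty$. By (W) they are positive multiples of each other, so
$$\theta(0,NFa)=\theta(-Na,0).\tag{7}$$

Let $\theta_0(x)$ be a continuous branch of $\arg(\varphi'+i\varphi)$. By (F), $\theta_0(x+a)=\theta_0(x)+N\pi$. Choose the sign of $\varphi$ and the branch so that
$$\theta_0(0)-\pi\le\theta(0,0)<\theta_0(0).\tag{8}$$
At energy $0$ the two angles satisfy
$$\theta'=\cos^2\theta-(V+Fx)\sin^2\theta,\qquad \theta_0'=\cos^2\theta_0-V\sin^2\theta_0.$$
Since $Fx\le0$ on $[-Na,0]$, the comparison theorem shows that $\theta(-Na,0)\ge\theta_0(-Na)$ would imply $\theta(0,0)\ge\theta_0(0)$. This contradicts (8). So (7) gives
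$$\theta(0,NFa)<\theta_0(-Na)=\theta_0(0)-N^2\pi.$$

By (8) and the intermediate value theorem, there are distinct $E_j\in[0,NFa]$ with
$$\theta(0,E_j)=\theta_0(0)-j\pi,\qquad 1\le j\le N^2.$$
Let $\psi_j$ be $g(\cdot,E_j)$, restricted to $[0,\infty)$ and normalised. Each $\vec\psi_j(0)$ is parallel to $\vec\varphi(0)$. Thus the $\psi_j$ are eigenfunctions of a single self-adjoint operator on $(0,\infty)$ with distinct eigenvalues, so they are orthonormal.

*Smallness.* Use coordinates $(v_1,v_2)$ on $\mathbb R^2$ in which the transfer matrix in (F) is $\operatorname{diag}(\lambda,\lambda^{-1})$, with the norm $\max(|v_1|,|v_2|)$. Fix $\eta>0$ such that
$$\mu:=|\lambda|-\eta>1>|\lambda|^{-1}+\eta.$$
Any matrix within $\eta$ of $\operatorname{diag}(\lambda,\lambda^{-1})$ preserves the cone $|v_2|\le|v_1|$, and on this cone it multiplies $|v_1|$ by at least $\mu$. By continuous dependence on the coefficients, there is $\delta>0$ such that the transfer matrix of $\psi''=(V+W)\psi$ over $[0,a]$ is this close whenever $\sup|W|\le\delta$.

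For small $F$ we have $|Fx-E_j|\le\delta$ on $[0,\delta/F]$. This interval contains $n=\lfloor\delta/(Fa)\rfloor$ periods. The vector $\vec\psi_j(0)$ has $v_2=0$, so it lies in the cone. Consequently
$$|\vec\psi_j(0)|\le C\mu^{-n}|\vec\psi_j(na)|\le C\mu^{-n},$$
where the last step uses (G) on $[(n-1)a,na]$ and $\|\psi_j\|=1$. Now apply (G) on $[0,1]$ and put $3c=(\delta/a)\log\mu$. ∎

## 5. Counting the zeros

We need a classical lemma of Landau (cf. [Ti, §3.9]).

**Lemma 3.** *Let $w$ be holomorphic near the disc $|z-E|\le2r$. Suppose that $w(E)\neq0$ and that $|w|\le e^K|w(E)|$ on this disc. Let $z_n$ be the zeros of $w$ in $|z-E|\le r$, repeated according to multiplicity. Then*
$$\Big|\frac{\dot w(E)}{w(E)}-\sum_n\frac1{E-z_n}\Big|\le\frac{2K}r.$$

*Proof.* Put $v(z)=w(z)/\prod_n(z-z_n)$. On the circle $|z-E|=2r$ we have $|z-z_n|\ge|E-z_n|$. So $|v|\le e^K|v(E)|$ on that circle, and hence inside it. On $|z-E|\le r$, the function $\log(v/v(E))$ is holomorphic, vanishes at $E$, and has real part at most $K$. By Carathéodory's inequality, its derivative at $E$ has modulus at most $2K/r$. ∎

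**Proof of part (b).** Take $c$, $E_j$ and $\psi_j$ from Lemma 2, and put
$$r=e^{-c/F},\qquad I=\bigcup_{j=1}^{N^2}\,[E_j-r^2,\,E_j+r^2].$$
Since $r=o(F)$, the closed discs of radius $2r$ centred on $I$ lie in $\Omega$.

*Step 1: the argument of $w$ turns by almost $N^2\pi$ on $I$.* Let $\beta(E)$ be a continuous argument of $g'(-L,E)+ik\,g(-L,E)$. Green's identity gives the usual formula
$$\dot\beta(E)=-\frac{k\int_{-L}^\infty g(x,E)^2\,dx}{|g'(-L,E)+ik\,g(-L,E)|^2}<0.$$
For $\alpha\in[0,\pi)$, let $A_\alpha$ be the self-adjoint operator $-d^2/dx^2+q$ on $(-L,\infty)$ with the boundary condition
$$\psi'(-L)\sin\alpha=k\,\psi(-L)\cos\alpha.$$
By (W) its spectrum is discrete and simple. A number $E\in(-1,1)$ is an eigenvalue exactly when $\beta(E)\equiv\alpha\pmod\pi$.

Fix a smooth function $\chi$ equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. Extend $\psi_j$ by zero to $x<0$. Then $\chi\psi_j$ lies in the domain of every $A_\alpha$, and Lemma 2 gives
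$$\|\chi\psi_j-\psi_j\|=O(r^3),\qquad \|(A_\alpha-E_j)\chi\psi_j\|=\|2\chi'\psi_j'+\chi''\psi_j\|=O(r^3).$$

Let $J$ be a component of $I$, and suppose that it contains $\nu$ of the $E_j$. Let $P$ be the spectral projection of $A_\alpha$ for $J$. Each of these $E_j$ is at distance at least $r^2$ from $\mathbb R\setminus J$. The spectral theorem therefore gives $\|(1-P)\chi\psi_j\|=O(r)$. Hence $P\chi\psi_j=\psi_j+O(r)$, uniformly in $\alpha$. Since the $\psi_j$ are orthonormal, $\operatorname{rank}P\ge\nu$.

So on $J$ the function $\beta$ takes *every* value modulo $\pi$ at least $\nu$ times. Since $\beta$ is strictly decreasing, it drops by at least $\nu\pi$ across $J$. By (5), $\arg w$ drops by at least $\nu\pi-O(F^{1/2})$. Summing over the components of $I$, of which there are at most $N^2$, gives
$$\int_I\Big|\operatorname{Im}\frac{\dot w(E)}{w(E)}\Big|\,dE\ge N^2\pi-O(F^{1/2}).\tag{9}$$

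*Step 2: $w$ has at least $N^2$ zeros near $I$.* Let $z_1,\dots,z_Z$ be the zeros of $w$ at distance at most $r$ from $I$, repeated according to multiplicity. By (6) and Lemma 3,
$$\Big|\operatorname{Im}\frac{\dot w(E)}{w(E)}\Big|\le\sum_{n=1}^Z\frac{|\operatorname{Im}z_n|}{|E-z_n|^2}+\frac{2K}r\qquad(E\in I).$$
Each term of the sum has integral $\pi$ over $\mathbb R$, and $|I|\le2N^2r^2$. Integrating over $I$ and using (9), we get
$$N^2\pi-O(F^{1/2})\le Z\pi+4N^2Kr.$$
Now $Kr=CF^{-7}e^{-c/F}\to0$ as $F\to0$, and $Z$ is an integer. Hence $Z\ge N^2$ for all small $F$.

*Step 3: these zeros account for at least $N$ ladders.* By part (a) and its proof, the $z_n$ are resonances with $-r\le\operatorname{Im}z_n<0$. Their real parts lie in $[-2r,\,NFa+2r]$. This interval is shorter than $(N+1)Fa$, so each ladder has at most $N+1$ points with real part in it. If the ladders in the strip $-r\le\operatorname{Im}z<0$ had total multiplicity at most $N-1$, we would get
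$$Z\le(N-1)(N+1)<N^2.$$
This contradicts Step 2. ∎

**Remark.** These poles are also resonances in the complex translation sense of [HH]. Let $w(z_0)=0$ and $-\operatorname{Im}z_0/F<\tau\le R$. Then $g(\cdot,z_0)$ is a multiple of $f(\cdot,z_0)$, so $g(\cdot-i\tau,z_0)$ is $L^2$ at $-\infty$ by Lemma 1.

For large real $x$ we have $(|g|^2)''\ge Fx\,|g|^2$. So $g$, and hence $g'$, decays faster than every exponential. By (G), passing from $x$ to $x-i\tau$ costs only a factor $e^{O(x)}$. Thus $g(\cdot-i\tau,z_0)$ is an $L^2(\mathbb R)$ eigenfunction of $-d^2/dx^2+V(x-i\tau)+F(x-i\tau)$ with eigenvalue $z_0$.
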